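\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Section}[1]{\renewcommand{\thesection}{\S\arabic{section}}
\section{#1}\renewcommand{\thesection}{\arabic{section}}}

\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\fq}{\mathfrak q}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}

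\begin{document}

\title[Lagrangian complete intersections]{Lagrangian complete intersections in manifolds of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multidegrees of the smooth complete intersections of dimension $n\geq3$ that can be embedded in a hyperk\"ahler manifold of $K3^{[n]}$-type. Apart from projective space, only the quadric fourfold and cubic fourfolds occur. Every embedding of a cubic fourfold is a deformation of the one constructed by Lehn, Lehn, Sorger and van Straten. The proofs use relations among tautological classes on Hilbert schemes and the geometry of twisted cubics.
\end{abstract}
\maketitle

\section*{Introduction}

By the Lefschetz theorem, a smooth complete intersection $L$ of dimension $n\geq 3$ in a complex projective space has no holomorphic two-forms. Any embedding of $L$ in a holomorphic symplectic manifold of dimension $2n$ is therefore Lagrangian. Three such embeddings are well known in manifolds of $K3^{[n]}$-type, i.e.\ in compact K\"ahler deformations of the Hilbert scheme $S^{[n]}$ of a K3 surface $S$. A smooth rational curve $C\subset S$ gives $\IP^n=C^{[n]}\subset S^{[n]}$. If $S\subset\IP^3$ is a quartic without lines, its collinear subschemes of length four form a quadric fourfold in $S^{[4]}$. Finally, Lehn, Lehn, Sorger and van Straten \cite{LLSvS} embed every smooth cubic fourfold $Y$ without planes in a symplectic eightfold $Z(Y)$, which is of $K3^{[4]}$-type by Addington and Lehn \cite{AL}.

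The last example raises two questions. Are there other hypersurfaces or complete intersections that lie in such a manifold? And can a cubic fourfold be embedded in an essentially different way? We answer both questions in the negative.

\begin{thmintro}\label{thm:A}--- Let $X$ be a manifold of $K3^{[n]}$-type, $n\geq3$. Let $L\subset X$ be a submanifold that is isomorphic to a smooth $n$-dimensional complete intersection in a projective space. Then one of the following holds:
\begin{enumerate}
\item $L\cong\IP^n$;
\item $n=4$ and $L$ is a quadric;
\item $n=4$ and $L$ is a cubic.
\end{enumerate}
The class of a line in $L$ has Beauville--Bogomolov square $-\frac{n+3}2$, $-2$ and $\frac12$, respectively.
\end{thmintro}

\begin{thmintro}\label{thm:B}--- Let $X$ be a manifold of $K3^{[4]}$-type and let $L\subset X$ be a submanifold isomorphic to a cubic fourfold.
\begin{enumerate}
\item A very general small deformation of the pair $(X,L)$ is isomorphic to a pair $(Z(Y),Y)$.
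\item If $L$ contains no plane, then $X$ is bimeromorphic to $Z(L)$.
\end{enumerate}
\end{thmintro}

Neither theorem assumes that $X$ is projective or restricts its Picard number. We also find that $\IP^3$ is the only Fano threefold of Picard number one that lies in a manifold of $K3^{[3]}$-type (Corollary \ref{cor:Fano}).

The closest earlier work concerns Lagrangian projective spaces. The square of a line in $\IP^n\subset X$ was computed by Hassett and Tschinkel \cite{HT1} for $n=2$, by Harvey, Hassett and Tschinkel \cite{HHT} for $n=3$, and by Bakker and Jorza \cite{BJ} for $n=4$. Arbitrary $n$ is treated by Bakker \cite{Bakker}, and the class $[\IP^n]$ is studied by Oberdieck \cite{Ob3}. We claim no novelty for the value $-\frac{n+3}2$. From \cite{HHT,BJ} we take the method of comparing $[L]^2$ with the Euler number of $L$. Other Fano Lagrangians occur as fixed components of antisymplectic involutions \cite{FMOS}, and \cite{AC} surveys further examples. Hassett and Tschinkel \cite[\S5]{HT2} relate intersections of two quadrics in $\IP^5$ to Lagrangian subvarieties of generalised Kummer varieties. Our theorems say nothing about deformation types other than $K3^{[n]}$.

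The special r\^ole of dimension four has the following explanation. The dual Lefschetz operators of $X$ are differential operators of order two on the cohomology ring, and a hyperplane of them annihilates $[L]$. Consequently each relation satisfied on $L$ by classes of degree four produces relations in all higher degrees. If $b_4(L)=1$, these force $L$ to have the Pontryagin classes of $\IP^n$, numerically and up to scaling. A complete intersection can have $b_4>1$ only if $n=4$.

\medskip
\noindent{\bf Structure of the paper.} In \ref{sec:prelim} we collect the facts that we need about the cohomology of $X$ and of $L$. In \ref{sec:recursion} we prove two identities for tautological classes by a calculation with Nakajima operators. They are applied in \ref{sec:small} to Lagrangian submanifolds with $b_2=b_4=1$, which proves Theorem \ref{thm:A} for $n\neq4$. The case $n=4$ occupies \ref{sec:four}. In \ref{sec:cubic} we deduce Theorem \ref{thm:B} from the properties of the rational map from $Z(Y)$ to the Grassmannian of three-spaces in $\IP^5$.

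\tableofcontents

\Section{Cohomology classes of Lagrangian submanifolds}\label{sec:prelim}

Throughout, $X$ is of $K3^{[n]}$-type with $n\geq3$, and cohomology has complex coefficients unless indicated otherwise. The space $V=H^2(X)$ has dimension $23$ and carries the Beauville--Bogomolov form $(\,,\,)$. We put $\theta=\sum\alpha_i^2\in H^4(X)$ for an orthonormal basis $(\alpha_i)$ of $V$. We use the same symbol for a class and for the operator of multiplication by it.

\subsection{Dual Lefschetz operators}
We recall results of Looijenga, Lunts and Verbitsky \cite{LL,Ver}; see also \cite{GKLR}. There are operators $F_\alpha$ of degree $-2$ on $H^*(X)$, linear in $\alpha\in V$, such that
\begin{equation}\label{eq:sl2}
[F_\alpha,\alpha]=(\alpha,\alpha)(k-n)\quad\text{on }H^{2k}(X).
\end{equation}
They are self-adjoint for the Poincar\'e pairing. The operators $\alpha$ and $F_\alpha$ generate a Lie algebra $\mathfrak g\cong\mathfrak{so}(\tilde V)=\Lambda^2\tilde V$. Here $\tilde V$ is the orthogonal sum of $V$ and a hyperbolic plane with isotropic basis $e,f$, and $\alpha$ and $F_\alpha$ correspond to non-zero multiples of $e\wedge\alpha$ and $f\wedge\alpha$. If $\alpha\perp\gamma$, then $[F_\alpha,\gamma]$ is a multiple of $\alpha\wedge\gamma\in\mathfrak{so}(V)$. The subalgebra $\mathfrak{so}(V)$ acts by derivations. It integrates to an action of $\SO(V)$ by ring automorphisms that fix the Chern classes.

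\begin{lemma}\label{lem:order}--- The bracket
$$\{a,b\}_\alpha=F_\alpha(ab)-aF_\alpha(b)-bF_\alpha(a)$$
is a derivation in each argument. Equivalently, $[[F_\alpha,a],b]$ is multiplication by $\{a,b\}_\alpha$.
\end{lemma}

\begin{proof} The assertion says that $F_\alpha$ is a differential operator of order at most two. Contraction with a bivector has this property on an exterior algebra. Hence contraction with the inverse of the symplectic form has it on the ring $\bigoplus H^j(X,\Omega^i_X)=H^*(X)$. This contraction is a non-zero element of degree $-2$ in $\mathfrak g$, see \cite[\S2]{Tae}. So the $\alpha$ for which the lemma holds form a non-zero $\SO(V)$-invariant subspace of $V$, which must be $V$.
\end{proof}

\subsection{Tautological classes}
By parallel transport we identify $H^*(X)$ with $H^*(S^{[n]})$ for a projective K3 surface $S$. This respects the Chern classes and all the structures above. Let $\Xi\subset S^{[n]}\times S$ be the universal subscheme, $\pi$ the projection to $S^{[n]}$, and $2\delta$ the class of the divisor of non-reduced subschemes. Put $\eps=\delta/(2n-2)$. Endow $\Lambda=H^*(S)$ with the Mukai pairing $(\gamma,\gamma')=-\int\gamma^\vee\gamma'$, where ${}^\vee$ is multiplication by $(-1)^k$ in degree $2k$, and put $v=1-(n-1)\pt$. For $\gamma\in\Lambda$ define $\kappa_p(\gamma)\in H^{2p}(X)$ by
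$$\kappa(\gamma)=\sum_{p\geq0}\frac{\kappa_p(\gamma)}{p!}=e^{\eps}\,\pi_*\big(\ch(I_\Xi)\sqrt{\td_S}\,\gamma^\vee\big).$$
We use the following results of Markman \cite{Mar1,Mar2}, which are summarised in \cite[\S2]{Ob2}.
\begin{enumerate}
\item One has $\kappa_0(\gamma)=-(\gamma,v)$ and $\kappa_1(v)=0$. The map $\kappa_1:v^\perp\to V$ is an isometry, by which we identify the two spaces. Then $\delta=1+(n-1)\pt$.
\item Let $\SO(V)$ act on $\Lambda=V\oplus\IC v$, fixing $v$. Then every $\kappa_p$ is equivariant. (That Markman's action agrees with the one above is \cite[Lemma 4.13]{Mar2}.)
\item For an orthonormal basis $(\gamma_i)$ of $\Lambda$, regard $\mathcal E=\sum\kappa(\gamma_i)^\vee\otimes\kappa(\gamma_i)$ as a Chern character on $X\times X$. Then the diagonal $\Delta$ satisfies
\begin{equation}\label{eq:diagonal}
[\Delta]=c_{2n}(\mathcal E),\qquad \ch(T_X)=2+\mathcal E|_\Delta .
\end{equation}
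\end{enumerate}
The second formula in \eqref{eq:diagonal} is the Grothendieck--Riemann--Roch theorem for $R\mathcal Hom_\pi(I_\Xi,I_\Xi)$. The class
$$\rho=-\kappa_2(v)/(2n-2)\in H^4(X)$$
is $\SO(V)$-invariant. As $\pt=\eps-v/(2n-2)$, we have
\begin{equation}\label{eq:rho}
\kappa_2(\pt)=\rho+\kappa_2(\eps).
\end{equation}

\subsection{Lagrangian submanifolds with $b_2=1$}
Let $L\subset X$ be a compact connected Lagrangian submanifold with $b_2(L)=1$. Let $x$ be the ample generator of $H^2(L,\IZ)$ modulo torsion. There is a unique class $\ell\neq 0$ in $H^2(X,\IZ)^*\subset H^2(X,\IQ)$ with
$$\alpha|_L=(\alpha,\ell)\,x\quad\text{for all }\alpha\in V.$$
It is of type $(1,1)$, and it is the class of any curve of degree one in $L$. We put
$$d=\int_Lx^n,\qquad t=(\ell,\ell)\in\IQ,$$
so that $\theta|_L=tx^2$. Write $N_k=k!\,\ch_k(T_L)$, and let $e(L)$ be the topological Euler number. Since the normal bundle of $L$ is $\Omega_L$,
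\begin{equation}\label{eq:normal}
\ch(T_X)|_L=2\sum_{k\geq0}\frac{N_{2k}}{(2k)!},\qquad [L]^2=(-1)^ne(L).
\end{equation}
The next lemma is familiar from the theory of atomic Lagrangians \cite{Beck,Mar4}.

\begin{lemma}\label{lem:atomic}--- For $\alpha\in\ell^\perp$ one has $\alpha[L]=0$ and $F_\alpha[L]=0$. In particular $\int_LF_\alpha(a)=0$ for all $a\in H^*(X)$.
\end{lemma}

\begin{proof} The first equation is the projection formula. If $(\alpha,\alpha)\neq0$, then $[L]$ is a highest weight vector of weight zero for the copy of $\mathfrak{sl}_2$ given by \eqref{eq:sl2}, so $F_\alpha[L]=0$. Such $\alpha$ span $\ell^\perp$. The last assertion follows from self-adjointness.
\end{proof}

\subsection{Complete intersections}
Let $L$ be a complete intersection of dimension $n\geq3$ and multidegree $(d_1,\ldots,d_r)$, with all $d_i\geq2$ and $r\geq0$. Then $b_2(L)=1$, the class $x$ is the hyperplane class, and $d=\prod d_i$. Moreover $b_4(L)=1$ if $n\neq4$. For $k\geq1$ one has
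\begin{equation}\label{eq:P}
N_{2k}=-P_kx^{2k},\qquad P_k=\sum_i(d_i^{2k}-1)-(n+1).
\end{equation}
Let $H_j$ be the complete symmetric function of degree $j$ in the numbers $d_i-1$, and put $E=H_1$. Note that $H_{j+1}\leq EH_j$. Expanding $c(T_L)=(1+x)^{n+1}\prod_i\big(1+(d_i-1)\frac x{1+x}\big)^{-1}$ gives
\begin{equation}\label{eq:euler}
e(L)/d=\sum_{j=0}^n(-1)^j(n+1-j)H_j.
\end{equation}

\Section{A recursion for tautological classes}\label{sec:recursion}

In this section we fix $\beta\in V$ with $(\beta,\beta)=1$ and write $F=F_\beta$ and $\{\,,\,\}=\{\,,\,\}_\beta$. The sign $\equiv$ denotes congruence modulo the ideal $\beta H^*(X)$.

\begin{lemma}\label{lem:linear}--- Let $\gamma\in V$ be orthogonal to $\beta$. Then $F(\gamma)=0$, $F(\gamma^m)\equiv0$ for all $m$, and $\{\kappa_p(\beta),\gamma\}=\kappa_p(\gamma)$ for all $p$.
\end{lemma}

\begin{proof} The operator $R=[F,\gamma]$ is a multiple of $\beta\wedge\gamma$, hence a derivation. So $F(\gamma)=R(1)=0$ and $R=\{\gamma,-\}$. As $R(\gamma)\in\IC\beta$, we get $F(\gamma^m)=\binom m2R(\gamma)\gamma^{m-2}\equiv0$. By \eqref{eq:sl2}, $F(\beta)=-n$ and $F(\beta\gamma)=(1-n)\gamma$, so that $R(\beta)=\gamma$. Equivariance of $\kappa_p$ now gives $R(\kappa_p(\beta))=\kappa_p(\gamma)$.
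\end{proof}

\begin{proposition}\label{prop:recursion}--- {\upshape1.} For every $\gamma\in\Lambda$ orthogonal to $\beta$ and every $p\geq1$,
$$\{\kappa_2(\beta),\kappa_p(\gamma)\}\equiv p\big(\kappa_{p+1}(\gamma)-\rho\,\kappa_{p-1}(\gamma)\big).$$
{\upshape2.} One has $F(\kappa_2(\beta))=0$ and $F(\kappa_3(\beta))\equiv-(2n+1)\rho-\frac12\theta$.
\end{proposition}

Both statements are equivariant, so we may assume that $\beta\in H^2(S)$. The proof is a commutator calculation of the kind carried out in \cite{LQW,NOY}.

\subsection{Nakajima operators}
We follow the conventions of \cite{NOY}, except that our $\delta$ has the opposite sign. The operators $\fq_k(\gamma)$ on $\bigoplus_mH^*(S^{[m]})$ create for $k>0$ and annihilate for $k<0$. One has $\fq_0=0$, and the only non-trivial commutators are $[\fq_k(\gamma),\fq_{-k}(\gamma')]=k\int_S\gamma\gamma'$. By Li, Qin and Wang \cite[Thm.~4.6]{LQW}, extending Lehn \cite{Lehn},
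\begin{equation}\label{eq:LQW}
\pi_*\big(\ch_j(\ko_\Xi)\gamma\big)=-\frac1{j!}\sum_{k_1+\cdots+k_j=0}:\!\fq_{k_1}\cdots\fq_{k_j}\!:(\Delta_{j*}\gamma)
\end{equation}
if $\gamma\in H^{\geq2}(S)$ or $j\leq3$. Here $\Delta_j:S\to S^j$ is the diagonal. For $j=3$ and $\gamma=1$ the left hand side is $-\delta$.

Abbreviate $u_k=\fq_k(1)$, $y_k=\fq_k(\beta)$ and $z_k=\fq_k(\pt)$. Oberdieck's formula \cite{Ob1} for the dual Lefschetz operator, see also \cite[\S3.1]{NOY}, reads
\begin{equation}\label{eq:F}
F=\sum_{k\neq0}\frac1{k^2}\,y_ku_{-k}
\end{equation}
in our normalisation. Put $y(s)=\sum y_ks^k$ and $z(s)=\sum z_ks^k$, and let $[\;\cdot\;]_k$ denote the coefficient of $s^k$. The $z_k$ commute with each other and with all $y_l$. Consider the classes
$$\tau_p=p!\,\pi_*\big(\ch_{p+1}(\ko_\Xi)\beta\big),\qquad m_p=p!\,\pi_*\big(\ch_p(I_\Xi)\pt\big)$$
in $H^{2p}(X)$. Thus $\tau_0=0$, $\tau_1=\beta$, $m_0=1$ and $m_1=0$. Now $\Delta_{j*}\pt=\pt^{\otimes j}$, and $\Delta_{j*}\beta$ is the sum of the $j$ tensors with one factor $\beta$ and all other factors $\pt$. So \eqref{eq:LQW} becomes
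\begin{equation}\label{eq:fields}
\tau_p=-[y\,z^p]_0,\qquad m_p=[z^p]_0 .
\end{equation}
By the definition of $\kappa$,
\begin{equation}\label{eq:binomial}
\kappa_p(\beta)=\sum_j\binom pj\eps^{p-j}\tau_j,\qquad \kappa_p(\pt)=\sum_j\binom pj\eps^{p-j}m_j.
\end{equation}

\subsection{Proof of the first identity}
Since $[u_{-k},z(s)]=-ks^k$ and $[y_k,y(s)]=ks^{-k}$, formulas \eqref{eq:F} and \eqref{eq:fields} give
$$[F,m_p]=-p\sum_{k\neq0}\frac1k\,y_k\,[z^{p-1}]_{-k},\qquad[y_k,\tau_j]=-k\,[z^j]_k.$$
Hence
$$\{\tau_j,m_p\}=p\sum_{k\neq0}[z^j]_k[z^{p-1}]_{-k}=p\,(m_{p+j-1}-m_jm_{p-1}).$$
Let $\partial=\{\kappa_2(\beta),-\}$. As $\kappa_2(\beta)=\tau_2+2\eps\tau_1$, we obtain
$$\partial m_p\equiv p\,(m_{p+1}+2\eps m_p-m_2m_{p-1}).$$
Also $\partial\eps=\kappa_2(\eps)$ by Lemma \ref{lem:linear}. For the series
$$M(s)=\sum\kappa_p(\pt)\frac{s^p}{p!}=e^{s\eps}\sum m_p\frac{s^p}{p!}$$
this means
$$\partial M\equiv s\big(M''-(m_2+\eps^2-\kappa_2(\eps))M\big).$$
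By \eqref{eq:rho} and \eqref{eq:binomial},
\begin{equation}\label{eq:rho2}
\rho=m_2+\eps^2-\kappa_2(\eps).
\end{equation}
This proves the identity for $\gamma=\pt$. The classes $\gamma$ for which it holds form a linear subspace that is invariant under the stabiliser of $\beta$ in $\SO(V)$. Since this subspace contains $\pt=\eps-v/(2n-2)$, it contains $V\cap\beta^\perp$ and $v$.\qed

\subsection{Proof of the second identity}
In this paragraph a monomial in creation operators of total weight $j$ stands for its value on the unit of $H^*(S^{[n-j]})$, and for zero if $j>n$. Let $\theta_S$ be the sum of the squares of an orthonormal basis of $H^2(S)\subset V$, so that $\theta=\theta_S-(2n-2)\eps^2$. From \eqref{eq:LQW} and \eqref{eq:fields} one reads off
\begin{gather*}
\delta=\tfrac12u_2,\quad \beta^2=y_1^2+z_1,\quad m_2=-2z_1,\quad\tau_2=-y_2,\quad\tau_3=y_3-3y_1z_1,\\
\delta\tau_2=-\tfrac12y_2u_2-2y_3+2y_1z_1,\qquad
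\delta^2+\tfrac12\theta_S=\tfrac14u_2^2+u_3-(n-12)z_1 .
\end{gather*}
By \eqref{eq:F}, $F(y_1z_1)=-y_1^2-(n-1)z_1\equiv-(n-2)z_1$, and therefore
\begin{gather*}
F(\tau_2)=\delta,\qquad F(\tau_3)\equiv-\tfrac13u_3+3(n-2)z_1,\\
F(\delta\tau_2)\equiv\tfrac14u_2^2+\tfrac23u_3-2(n-2)z_1.
\end{gather*}
By \eqref{eq:sl2}, $F(\eps\beta)=(1-n)\eps$ and $F(\eps^2\beta)\equiv(2-n)\eps^2$. It follows first that $F(\kappa_2(\beta))=\delta+2(1-n)\eps=0$. Lemma \ref{lem:linear} then gives
$$\kappa_2(\eps)=F(\eps\kappa_2(\beta))\equiv F(\eps\tau_2)+(4-2n)\eps^2,$$
so $\rho\equiv-2z_1-F(\eps\tau_2)+(2n-3)\eps^2$ by \eqref{eq:rho2}. As $\kappa_3(\beta)=\tau_3+3\eps\tau_2+3\eps^2\beta$, we conclude:
\begin{align*}
F(\kappa_3(\beta))+(2n+1)\rho&\equiv F(\tau_3)-F(\delta\tau_2)-(4n+2)z_1+(4n-3)(n-1)\eps^2\\
&\equiv-\tfrac14u_2^2-u_3+(n-12)z_1+(4n-3)(n-1)\eps^2\\
&=-\tfrac12\theta_S+(n-1)\eps^2\;=\;-\tfrac12\theta.
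\end{align*}
This finishes the proof of Proposition \ref{prop:recursion}.\qed

\Section{Lagrangian submanifolds with $b_2=b_4=1$}\label{sec:small}

\begin{proposition}\label{prop:small}--- Let $L\subset X$ be a compact connected Lagrangian submanifold with $b_2(L)=b_4(L)=1$, and put $\lambda=-2t/(n+3)$. Then
$$\int_LN_{2k}\,x^{n-2k}=(n+1)\lambda^kd\quad(1\leq k\leq n/2),\qquad e(L)=(n+1)\lambda^nd^2.$$
\end{proposition}

\begin{proof} Let $I\subset H^*(X)$ be the annihilator of $[L]$. It is an ideal that contains the kernel of restriction to $L$. Choose $h\in V$ with $h|_L=x$. Every class of degree $2p\leq4$ is congruent modulo $I$ to a multiple of $h^p$. In each of the first three steps we choose $\beta\in V$ of square one and orthogonal to $\ell$, to $h$, and to the class $\gamma$ under consideration. Then $\beta\in I$, so the congruences of \ref{sec:recursion} hold modulo $I$.

1. Let $\gamma\in V$ and write $\kappa_2(\gamma)|_L=\mu(\gamma)x^2$. Lemmas \ref{lem:atomic} and \ref{lem:linear} and the equation $F(\kappa_2(\beta))=0$ give
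$$0=\int_LF\big(\kappa_2(\beta)\gamma^{n-1}\big)=(n-1)\int_L\kappa_2(\gamma)\gamma^{n-2}=(n-1)\,d\,\mu(\gamma)(\gamma,\ell)^{n-2}.$$
So the linear form $\mu$ vanishes, and $\kappa_2(V)\subset I$.

2. The derivation $\partial=\{\kappa_2(\beta),-\}$ preserves $I$. Indeed, if $a\in I$, then the three operators $F$, $\kappa_2(\beta)$ and $a$ annihilate $[L]$, and so does their double commutator $\partial a$. Moreover $\partial h=\kappa_2(h)\in I$. Let $\gamma\in\Lambda$, and suppose that $\kappa_p(\gamma)\in\IC h^p+I$ for some $p\geq1$. Then $\partial\kappa_p(\gamma)\in I$, and Proposition \ref{prop:recursion} yields
\begin{equation}\label{eq:step}
\kappa_{p+1}(\gamma)=\rho\,\kappa_{p-1}(\gamma)\mod I.
\end{equation}
By induction, $\kappa_p(\gamma)\in\IC h^p+I$ and \eqref{eq:step} hold for all $p\geq1$.

3. In particular $\kappa_3(h)=\rho h$ modulo $I$. Using the second part of Proposition \ref{prop:recursion} we find
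\begin{align*}
0=\int_LF\big(\kappa_3(\beta)h^{n-2}\big)&=\int_L\Big(F(\kappa_3(\beta))\,h^{n-2}+(n-2)\kappa_3(h)h^{n-3}\Big)\\
&=-\int_L\big((n+3)\rho+\tfrac12\theta\big)h^{n-2}.
\end{align*}
Hence $\rho=\frac\lambda4h^2$ modulo $I$.

4. Put $w=\frac12\sqrt\lambda\,h$. The solution of \eqref{eq:step} is
$$\kappa(\gamma)=\kappa_0(\gamma)\cosh w+\kappa_1(\gamma)\frac{\sinh w}w\mod I.$$
Since $(v,v)=2n-2$ and $-t=(2n+6)\lambda/4$, it follows that
$$\mathcal E=(2n-2)\cosh w\otimes\cosh w+(2n+6)\sinh w\otimes\sinh w$$
in $H^*(X)/I\otimes H^*(X)/I$. By \eqref{eq:diagonal}, $\ch(T_X)=(2n+2)\cosh(2w)-2$ modulo $I$. In view of \eqref{eq:normal} this is the first assertion.

It also follows that $[L]^2=\int_{L\times L}c_{2n}(\mathcal E)$ equals $\lambda^nd^2$ times a constant that depends only on $n$. The constant is determined by the example $\IP^n\subset S^{[n]}$, which has $d=1$, $e=n+1$ and, by the first assertion, $\lambda=1$.
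\end{proof}

For $L=\IP^n$ we get $\lambda=1$, that is, $t=-\frac{n+3}2$.

\begin{proposition}\label{prop:notfour}--- Theorem \ref{thm:A} holds for $n\neq4$.
\end{proposition}

\begin{proof} Assume first that $n\geq5$. Proposition \ref{prop:small} with $k=1,2$ and \eqref{eq:P} give $P_1^2=-(n+1)P_2$. With $A=\sum(d_i^2-1)$ and $B=\sum(d_i^4-1)$ this reads
$$A^2=(n+1)(2A-B).$$
As $B\geq5A\geq 0$, we must have $A=0$ and $L\cong\IP^n$.

For $n=3$ the proposition gives
\begin{equation}\label{eq:three}
-16\,e(L)/d=d\,P_1^3.
\end{equation}
By \eqref{eq:euler} and $2H_2\geq E^2+E$ one has $-e(L)/d=H_3-2H_2+3E-4\leq E^3$. If $E\geq3$, then $d\geq4$ and $P_1\geq3E-4\geq\frac53E$, so $dP_1^3>16E^3$, contradicting \eqref{eq:three}. For the multidegrees $(2)$, $(3)$ and $(2,2)$ the left hand side of \eqref{eq:three} is $-32$, $32$ and $0$, whereas the right hand side is $-2$, $192$ and $32$.
\end{proof}

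\begin{corollary}\label{cor:Fano}--- The only smooth Fano threefold of Picard number one that can be embedded in a manifold of $K3^{[3]}$-type is $\IP^3$.
\end{corollary}

\begin{proof} Such a threefold is Lagrangian and has $b_2=b_4=1$. If its index is $i$, then $\int_LN_2\,x=i^2d-48/i$, because $c_1c_2=24$. So $e(L)=(i^2d-48/i)^3/(16d)$. We compare this with the classification \cite{IP}. The quadric has been excluded above. For $i=2$ and $d=1,\ldots,5$ the formula gives $-500$, $-128$, $-36$, $-8$, $-\frac45$, but the Euler numbers are $-38$, $-16$, $-6$, $0$, $4$. For $i=1$ and $d\leq14$ it gives a value below $-175$, but $e(L)\geq-100$. For $i=1$ and $16\leq d\leq22$ it gives a value below $-49$, but $e(L)\geq-2$.
\end{proof}

\Section{Lagrangian fourfolds}\label{sec:four}

From now on $n=4$. A complete intersection may then have primitive cohomology in degree four, and Proposition \ref{prop:small} does not apply. We compute the class $[L]$ directly.

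\subsection{Invariant classes}
An $\SO(V)$-invariant class $a\in H^{16-4m}(X)$ has a Fujiki constant $C(a)$, defined by $\int_Xa\,\alpha^{2m}=C(a)(\alpha,\alpha)^m$. For $m\geq 1$ one has $C(\theta a)=\frac{21+2m}{2m-1}C(a)$. Writing $c_i=c_i(X)$, we take the following values from Bakker and Jorza \cite[\S2]{BJ}:
$$\begin{array}{c|cccccccc}
a&1&c_2&c_2^2&c_4&c_2^3&c_2c_4&c_2^4&c_2^2c_4\\\hline
C(a)&105&630&4932&2016&59640&24360&1992240&813240
\end{array}$$
The invariants in $H^4(X)$ and $H^8(X)$ have dimension two and three, respectively \cite[\S1]{BJ}. By Green, Kim, Laza and Robles \cite{GKLR}, the decomposition into irreducible $\mathfrak g$-modules, labelled by highest weights, is
$$H^*(X)=\tilde V_{(4)}\oplus\tilde V_{(2,1)}\oplus\tilde V_{(2)}\oplus\tilde V_{(0)}.$$
The summands are mutually orthogonal, and $\tilde V_{(4)}$ is the subring generated by $V$. The invariants in degrees four and eight all lie in $\tilde V_{(4)}\oplus\tilde V_{(2)}\oplus\tilde V_{(0)}$. Put
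$$\zeta=c_2-\tfrac{42}{29}\theta,\qquad\eta=c_2^2-\tfrac{14}5\theta c_2+\tfrac{88}{45}\theta^2,\qquad\eta'=c_4-\tfrac7{10}\theta c_2+\tfrac7{45}\theta^2.$$
The table gives $C(\zeta)=0$ and $C(\zeta^2)=\frac{144}{29}$. So $\zeta$ spans the piece of lowest degree in $\tilde V_{(2)}$. It also shows that $\eta$ and $\eta'$ are orthogonal to $\theta^2$ and $\theta c_2$, and that $\int\eta^2=\frac{32}3$ and $\int\eta\eta'=\frac{248}3$. So $\eta$ spans $\tilde V_{(0)}$, and $4\eta'=31\eta$. Explicitly,
\begin{equation}\label{eq:c4}
4c_4=31c_2^2-84\,\theta c_2+60\,\theta^2.
\end{equation}

\begin{proposition}\label{prop:four}--- Let $L\subset X$ be a complete intersection fourfold. Then $[L]$ is determined by $\ell$ and the multidegree, and
\begin{align}
2P_2&=29P_1^2-84P_1t+60t^2,\label{eq:I}\\
\frac{e(L)}{d^2}&=\tfrac{26}{783}\,t^4+\tfrac{29}{100}\,t^2\big(P_1-\tfrac{42}{29}t\big)^2+\tfrac3{32}\big(P_1^2-\tfrac{14}5P_1t+\tfrac{88}{45}t^2\big)^2.\label{eq:II}
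\end{align}
\end{proposition}

\begin{proof} By \eqref{eq:normal} and \eqref{eq:P}, $c_2|_L=P_1x^2$ and $c_4|_L=\frac12(P_1^2+P_2)x^4$. Restricting \eqref{eq:c4} to $L$ gives \eqref{eq:I}.

The operators $\alpha$ and $F_\alpha$ with $\alpha\perp\ell$ generate the annihilator of $\ell$ in $\mathfrak{so}(\tilde V)$. This subalgebra has no non-zero invariant vector in $\tilde V_{(2,1)}$. For $t\neq0$ this is the branching rule for $\mathfrak{so}_{24}\subset\mathfrak{so}_{25}$. For $t=0$ an invariant vector would be a highest weight vector with a weight of the form $(k,0,\ldots,0)$. By Lemma \ref{lem:atomic} we can therefore write
$$[L]=\xi_4+\zeta\xi_2+\xi_0\eta,\qquad\xi_m\in\Sym^mV.$$
The three summands are orthogonal. They are determined by the equations
\begin{gather*}
\int_X\xi_4\alpha^4=d\,(\alpha,\ell)^4,\qquad\int_X\zeta^2\xi_2\alpha^2=d\big(P_1-\tfrac{42}{29}t\big)(\alpha,\ell)^2,\\
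\tfrac{32}3\xi_0=d\big(P_1^2-\tfrac{14}5P_1t+\tfrac{88}{45}t^2\big).
\end{gather*}

To compute their squares, consider on $\Sym^mV$ the form $\langle a,b\rangle=\varphi(ab)$, where $\varphi(\alpha^{2m})=C\cdot(\alpha,\alpha)^m$ for some $C\neq0$. Choose a positive definite real form of $V$, and view elements of $\Sym^mV$ as polynomials on it. Then $\varphi$ is $C/(2m-1)!!$ times the standard Gaussian integral, so the form is non-degenerate. Let $K_\ell\in\Sym^mV$ represent evaluation at $\ell$, i.e.\ $\langle K_\ell,\alpha^m\rangle=(\alpha,\ell)^m$. By invariance, $\langle K_\ell,K_\ell\rangle$ is a constant multiple of $(\ell,\ell)^m$. Expanding $K_\ell$ in an orthonormal basis shows that $\varphi$ takes the value $\dim\Sym^mV$ on this polynomial in $\ell$. Hence
$$\langle K_\ell,K_\ell\rangle=\frac{(2m-1)!!}C\cdot\frac{\binom{22+m}m}{23\cdot25\cdots(21+2m)}\;t^m.$$
The coefficient is $\frac{26}{783}$ for $m=4$, $C=105$, and $\frac{29}{100}$ for $m=2$, $C=\frac{144}{29}$. Now \eqref{eq:II} follows from $e(L)=[L]^2$.
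\end{proof}

\subsection{Solving the equations}

\begin{lemma}\label{lem:bound}--- In the situation of Proposition \ref{prop:four}, $270\,e(L)/d\geq dP_1^4$.
\end{lemma}

\begin{proof} We may assume $P_1\neq0$. Divide \eqref{eq:II} by $P_1^4$ and put $s=t/P_1$. The first two terms add up to $s^2\big(\frac{433}{675}s^2-\frac{21}{25}s+\frac{29}{100}\big)$, and the minimum of the second factor exceeds $\frac3{200}$. For $s\geq\frac12$ their sum thus exceeds $\frac3{800}>\frac1{270}$. For $\frac14\leq s\leq\frac12$ one has $s-\frac{42}{29}s^2\geq\frac4{29}$ by concavity, so the second term is at least $\frac4{725}$. For $s\leq\frac14$ one has $1-\frac{14}5s+\frac{88}{45}s^2\geq\frac3{10}$, so the third term is at least $\frac{27}{3200}$.
\end{proof}

\begin{proposition}\label{prop:isfour}--- Theorem \ref{thm:A} holds for $n=4$.
\end{proposition}

\begin{proof} 1. For $E\geq2$, formula \eqref{eq:euler} gives
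$$e(L)/d=H_4-2H_3+3H_2-4E+5\leq(E-2)E^3+3E^2\leq E^4.$$
By Lemma \ref{lem:bound}, a multidegree with $E\geq 2$ and $dP_1^4>270E^4$ is therefore impossible. This inequality holds in each of the following cases:
\begin{itemize}
\item $E\geq4$ and $r\leq2$. Here $d\geq5$ and $P_1\geq\frac12E^2+2E-5\geq\frac{11}4E$.
\item $r\geq3$ and some $d_i\geq3$. Here $E\geq4$, $d\geq12$ and $P_1\geq3E-3\geq\frac94E$.
\item $r\geq5$ and all $d_i=2$. Here $d\geq32$ and $P_1=3E-5\geq2E$.
\end{itemize}

2. Apart from $\IP^4$, seven multidegrees remain:
$$\begin{array}{c|ccccccc}
&(2)&(3)&(2,2)&(4)&(2,3)&(2,2,2)&(2,2,2,2)\\\hline
d&2&3&4&4&6&8&16\\
P_1&-2&3&1&10&6&4&7\\
e(L)/d&3&9&3&47&15&6&14
\end{array}$$
The last four violate Lemma \ref{lem:bound}. For $(2,2)$ one has $P_2=25$, and \eqref{eq:I} becomes $20t^2-28t-7=0$, which has no rational root.

3. For the quadric, $P_2=10$, and \eqref{eq:I} has the roots $-2$ and $-\frac45$. For the cubic, $P_2=75$, and the roots are $\frac12$ and $\frac{37}{10}$. In both cases the first root satisfies \eqref{eq:II} and the second does not.
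\end{proof}

Propositions \ref{prop:notfour} and \ref{prop:isfour} together prove Theorem \ref{thm:A}.

\Section{Lagrangian cubic fourfolds}\label{sec:cubic}

\subsection{The eightfold $Z(Y)$}
Let $Y\subset\IP^5$ be a smooth cubic fourfold without planes, let $Z=Z(Y)$, and let $\IG\subset\IP^{14}$ be the Grassmannian of three-spaces in $\IP^5$. We need the following results of \cite{LLSvS}, see in particular Cor.~3.11 and \S4.5 there.

Let $\sigma:Z'\to Z$ be the blow-up along $Y$, with exceptional divisor $D$. Taking the span of a twisted cubic induces a morphism $g:Z'\to\IG$. There is an ample line bundle $\ko_Z(1)$ with
\begin{equation}\label{eq:polarisation}
\sigma^*\ko_Z(1)=g^*\ko_\IG(1)\otimes\ko(D),\qquad\ko_Z(1)|_Y=\ko_Y(1).
\end{equation}
For $W\in\IG$ the cubic surface $W\cap Y$ is integral. It has at most rational double points, or is a cone over a smooth plane cubic, or is singular along a line. The fibre $g^{-1}(W)$ is finite in the first case and has dimension at most two in the others.

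Polarised manifolds of $K3^{[4]}$-type of square $2$ and divisibility $2$ have an irreducible moduli space of dimension $20$ by \cite{Apo}. Its general member is of the form $(Z(Y),\ko_Z(1))$, see \cite[\S3.6 and App.~B]{Deb} and \cite{LPZ}. In particular $Z(Y)$ has Picard number one if $Y$ is very general.

\begin{lemma}\label{lem:locus}--- Let $Y$ be general. The locus $\Sigma\subset\IG$ over which $g$ has fibres of positive dimension has dimension at most two and contains no plane.
\end{lemma}

\begin{proof} Cones over smooth plane cubics have codimension seven among all cubic surfaces. As restriction of cubic forms to a three-space is surjective and $\dim\IG=8$, they form a locus of dimension at most one in $\IG$ for general $Y$. If $W\cap Y$ is singular along a line, then this line is of the second type, and $W$ is the intersection of the tangent hyperplanes to $Y$ along it. So such $W$ inject into the variety of lines of the second type. For general $Y$ this variety is a smooth surface with ample canonical class \cite[\S6.4]{Huy2}, and hence has no rational component.
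\end{proof}

\begin{proposition}\label{prop:unique}--- Let $Y$ be very general. Then $Y$ is the only submanifold of $Z(Y)$ that is isomorphic to a cubic fourfold.
\end{proposition}

\begin{proof} Let $L\subset Z$ be such a submanifold. The classes of lines in $L$ and in $Y$ are positive multiples of $c_1(\ko_Z(1))$, and both have square $\frac12$ by Theorem \ref{thm:A}. So they are equal. Consequently $\ko_Z(1)|_L=\ko_L(1)$, and $[L]=[Y]$ by Proposition \ref{prop:four}. Thus
\begin{equation}\label{eq:27}
[L]\cdot[Y]=e(Y)=27.
\end{equation}

By \eqref{eq:polarisation} the Pl\"ucker coordinates define sections of $I_Y\otimes\ko_Z(1)$. On each fibre of $D\to Y$ they induce a system of hyperplanes without base points, hence the complete system. So they generate the twisted conormal bundle of $Y$, and their base scheme is exactly $Y$.

Assume that $L\neq Y$. These sections then restrict to a linear system of some dimension $k\geq0$ of hyperplane sections of the cubic $L\subset\IP^5$. Let $\Pi\subset\IP^5$ be the intersection of the hyperplanes, a linear space of dimension $4-k$. Then $L\cap Y=L\cap\Pi$ as subschemes of $L$. If $k\geq4$, this scheme is empty or a reduced point, contradicting \eqref{eq:27}.

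So $k\leq3$. The restriction of $g$ to $L\setminus Y$ is the projection from $\Pi$ to $\IP^k$, followed by a linear embedding $\IP^k\subset\IP^{14}$. The projection is dominant because $L$ is not a cone, and its general fibre has dimension $4-k\geq1$. Hence $\IP^k\subset\Sigma$. As the fibres of $g$ have dimension at most two, $k\geq2$. This contradicts Lemma \ref{lem:locus}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $L\subset X$ be a cubic fourfold. By Theorem \ref{thm:A}, $(\ell,\ell)=\frac12$. The discriminant group of $H^2(X,\IZ)$ is cyclic of order six and generated by $\delta/6$. If $\ell$ maps to $j\delta/6$, then $-j^2/6\equiv\frac12$ modulo $2\IZ$, so $j\equiv3$ modulo $6$. Hence $h=2\ell$ is an integral class of square $2$ and divisibility $2$, and $h|_L=x$.

By Voisin's theorem \cite{Voi}, a Lagrangian submanifold deforms with $X$ along the locus where the class of the symplectic form restricts to zero on it. Here this is the hypersurface where $h$ remains of type $(1,1)$. Moreover $L$ does not move in $X$, because $H^0(L,\Omega_L)=0$. So the small deformations of the pair form a family $(X_b,L_b)$ over a polydisc $\mathcal B$ of dimension $20$, with central fibre $(X,L)$. All $L_b$ are cubic fourfolds.

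For very general $b$, the Picard group of $X_b$ is generated by $h$. Then $X_b$ is projective by Huybrechts' criterion \cite{Huy1}, and $h$ is ample because it is positive on $L_b$. It follows that $X_b\cong Z(Y)$ for a very general cubic $Y$. By Proposition \ref{prop:unique} this isomorphism maps $L_b$ to $Y$. This proves the first assertion.

Assume now that $L$ contains no plane. After shrinking $\mathcal B$ the same holds for all $L_b$, and the manifolds $Z(L_b)$ form a smooth family over $\mathcal B$. Trivialise the second cohomology of both families. For very general $b$ the isomorphism $X_b\cong Z(L_b)$ induces one of countably many isometries between the two lattices. The locus where a given isometry respects the Hodge structures is analytic in $\mathcal B$. Hence one of these isometries is a Hodge isometry for all $b$, and in particular for $b=0$. By construction it is a parallel transport operator. Verbitsky's Torelli theorem, in the form \cite[Thm.~1.3]{Mar3}, says that two hyperk\"ahler manifolds related by such an operator are bimeromorphic. This applies to $X$ and $Z(L)$.\qed

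\end{document}
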